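\documentclass[12pt]{article}
\usepackage{amsmath,amssymb}
\newcommand{\T}{\mathbb T}
\newcommand{\E}{\mathbb E}
\newcommand{\cF}{\mathcal F}
\newcommand{\re}{\operatorname{Re}}
\newcommand{\im}{\operatorname{Im}}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{remarks}[theorem]{Remarks}
\newtheorem{lemma}[theorem]{Lemma}

\begin{document}
\title{A short proof of the weak type $(1,1)$ inequality
for a maximal conjugate function}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\section{Introduction}

Let $N\ge1$, and let $P$ be the Haar probability measure on the torus $\T^N$,
whose coordinates are written $\theta_1,\dots,\theta_N$. The weak $L^1$
quasi-norm of a measurable function $h$ is
$\|h\|_1^*=\sup_{\lambda>0}\lambda P(|h|>\lambda)$.
We write $\cF_n$ for the $\sigma$-algebra generated by
$\theta_1,\dots,\theta_n$, with $\cF_0$ trivial. For $f\in L^1(\T^N)$, put
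\[
f_n=\E(f|\cF_n)\quad(0\le n\le N),\qquad
d_n(f)=f_n-f_{n-1}\quad(1\le n\le N).
\]
Thus $f_n$ is obtained from $f$ by integrating out
$\theta_{n+1},\dots,\theta_N$.

Two classical facts will be needed. The first is Doob's inequality: if
$X_0,\dots,X_N$ is a nonnegative martingale relative to $(\cF_n)$, then
\begin{equation}\label{doob}
P\Bigl(\max_{0\le n\le N}X_n\ge1\Bigr)\le\int X_0\,dP.
\end{equation}
(If $B_n\in\cF_n$ is the set where $n$ is the first index with $X_n\ge1$,
then $P(B_n)\le\int_{B_n}X_n\,dP=\int_{B_n}X_N\,dP$. Sum over $n$.)

The second concerns the conjugate function $\widetilde\varphi$ of a function
$\varphi\in L^1(\T)$. If $\varphi\ge0$, the integral
\begin{equation}\label{herglotz}
\Phi(z)=\frac1{2\pi}\int_0^{2\pi}\frac{e^{it}+z}{e^{it}-z}\,\varphi(t)\,dt
\qquad(|z|<1)
\end{equation}
is analytic, its real part is nonnegative, $\Phi(0)$ is the mean of
$\varphi$, and
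\begin{equation}\label{fatou}
\lim_{r\uparrow1}\Phi(re^{i\theta})
=\varphi(\theta)+i\widetilde\varphi(\theta)
\quad\mbox{for almost every }\theta.
\end{equation}
This is Fatou's theorem together with the usual definition of
$\widetilde\varphi$; see \cite[Chapter III, \S1]{katz}. The map
$\varphi\mapsto\widetilde\varphi$ is linear, annihilates constants, and acts
on $L^2(\T)$ as the multiplier $-i\,{\rm sgn}(k)$.

Let $H_j$ be conjugation in the variable $\theta_j$, the other variables
being held fixed. For $f\in L^1(\T^N)$, set $\widetilde f_0=0$ and
\[
\widetilde f_n=\sum_{j=1}^nH_j(d_j(f)),\qquad
H(f)=\widetilde f_N,\qquad
M(f)=\max_{1\le n\le N}|\widetilde f_n|.
\]
For $f\in L^2(\T^N)$ the operators $H_j$ and $d_j$ commute, and $M(f)$ is the
martingale maximal function of $H(f)$. The order in which we have written
them makes sense for every integrable $f$. We prove the following theorem of
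Asmar and Montgomery-Smith \cite[Theorem 1.1]{am}, who left the constant
unspecified.

\begin{theorem}\label{main}
For every $N\ge1$ and every complex-valued $f\in L^1(\T^N)$,
\[
\|Mf\|_1^*\le8\,\|f\|_1.
\]
\end{theorem}

The proof in \cite{am} adapts the method of Burkholder, Gundy, and
Silverstein \cite{bgs}. It runs $N$ Brownian motions in succession, proves an
$L^2$ identity between stopping times, and derives a good $\lambda$
inequality from the Paley--Zygmund lemma. The proof in Section~2 stays on
$\T^N$ and consists of one application of the mean value property and one
application of (\ref{doob}). It needs no Brownian motion, no approximation by
polynomials, and no prior estimate for $H$ or $H_j$.

The remarks below give the sources of the ideas and some context. The proof
does not depend on them.

\begin{remarks}
{\rm
(a) The operator $H$ is the conjugate function of Helson \cite{hel} for a
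lexicographic order, and its weak type was known before
Theorem~\ref{main}; see \cite[Remarks 1.2]{am}. The reduction to $f\ge0$ and
the function $1+(w-\lambda)/(w+\lambda)$ used below are taken from a classical
proof of Kolmogorov's theorem on $\T$, for which see
\cite[Chapter V]{koosis}. Randrianantoanina \cite{ran}, who credits the
commutative argument to Helson, uses the same function for subdiagonal
algebras. These arguments bound the conjugate function itself. What is added
here is that the same function, applied to all the partial sums, produces a
nonnegative martingale, so that the maximal inequality follows at no further
cost.

(b) Applying a mean value property in one coordinate at a time is the basic
device in Garling's theory of Hardy martingales \cite{gar}. Asmar and
Montgomery-Smith use it with $\log|w|$ to prove Jensen's inequality in
\cite[Proposition 3.1]{am2}. Lemma~\ref{mart} is an instance of that device.

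(c) For real $f$, the good $\lambda$ argument in \cite{am} can be replaced by
the inequality of Ba\~nuelos and Wang \cite{bw} for orthogonal martingales.
This gives a better constant than ours, but it retains the Brownian
construction and requires stochastic calculus and a special function.

(d) The best weak type constants of $M$ and $H$ are equal. Indeed, let $\tau$
be the first $n$ with $|\widetilde f_n|>\lambda$, or $N$ if there is none.
The set $\{\tau\ge j\}$ depends only on $\theta_1,\dots,\theta_{j-1}$, so
$H_j(d_j(f_\tau))=1_{\{\tau\ge j\}}H_j(d_j(f))$. Hence
$H(f_\tau)=\widetilde f_\tau$ and
$\{Mf>\lambda\}=\{|H(f_\tau)|>\lambda\}$, while
$\|f_\tau\|_1\le\|f\|_1$. In the other direction, $|Hf|\le Mf$.
}
\end{remarks}

\section{Proof of Theorem \ref{main}}

We first fix the notation and describe the plan. Let $\lambda>0$. The function
\[
u(w)=\re\frac{2w}{w+\lambda}=1+\frac{|w|^2-\lambda^2}{|w+\lambda|^2}
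\]
is harmonic for $w\ne-\lambda$. On the half-plane $\re w\ge0$ we have
$|w+\lambda|^2\ge|w|^2+\lambda^2$, and therefore, on that half-plane,
\begin{equation}\label{u}
0\le u(w)\le2,\qquad\mbox{and}\qquad u(w)\ge1\ \mbox{ if }\ |w|\ge\lambda.
\end{equation}
For a nonnegative $f\in L^1(\T^N)$, put
\[
g_n=f_n+i\widetilde f_n\qquad(0\le n\le N).
\]
Then $g_n$ is $\cF_n$-measurable, $\re g_n=f_n\ge0$, and $g_0=\|f\|_1$.
Although $g_n$ need not be integrable, $u(g_n)$ is bounded. We show that
$(u(g_n))$ is a martingale, deduce the theorem for $f\ge0$ from (\ref{doob}),
and pass to complex $f$ by linearity.

\begin{lemma}\label{mart}
If $f\in L^1(\T^N)$ is nonnegative, then
$\E(u(g_n)|\cF_{n-1})=u(g_{n-1})$ for $1\le n\le N$.
\end{lemma}

\noindent{\bf Proof.}
Fix $(\theta_1,\dots,\theta_{n-1})$ outside a suitable null set. Then
$f_{n-1}$ and $\widetilde f_{n-1}$ are real constants, and
$\varphi(t)=f_n(\theta_1,\dots,\theta_{n-1},t)$ is a nonnegative integrable
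function with mean $f_{n-1}$. Since conjugation annihilates constants,
$\widetilde\varphi(\theta_n)=H_n(d_n(f))=\widetilde f_n-\widetilde f_{n-1}$.
With $\Phi$ as in (\ref{herglotz}), let
\[
G(z)=\Phi(z)+i\widetilde f_{n-1}.
\]
This function is analytic in the unit disc, $\re G\ge0$, and $G(0)=g_{n-1}$.
By (\ref{fatou}), $G(re^{i\theta_n})\to g_n$ as $r\uparrow1$, for almost every
$\theta_n$. Now $u\circ G$ is harmonic, and it is bounded by (\ref{u}). The
mean value property and bounded convergence give
\[
u(g_{n-1})
=\lim_{r\uparrow1}\frac1{2\pi}\int_0^{2\pi}
u\bigl(G(re^{i\theta_n})\bigr)\,d\theta_n
=\frac1{2\pi}\int_0^{2\pi}u(g_n)\,d\theta_n .
\]
The last expression is $\E(u(g_n)|\cF_{n-1})$. \hfill$\Box$

\bigskip
\noindent{\bf Proof of the theorem for $f\ge0$.}
By Lemma~\ref{mart} and (\ref{u}), $(u(g_n))$ is a nonnegative martingale.
Where $Mf>\lambda$, there is an $n$ with
$|g_n|\ge|\widetilde f_n|>\lambda$, and for this $n$ we have $u(g_n)\ge1$.
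So (\ref{doob}) yields
\begin{equation}\label{positive}
P(Mf>\lambda)\le u(g_0)=\frac{2\|f\|_1}{\|f\|_1+\lambda}
\le\frac{2\|f\|_1}{\lambda}.
\end{equation}

\medskip
\noindent{\bf Proof of the theorem for complex $f$.}
Write $f=(h_1-h_2)+i(h_3-h_4)$, where $h_1,\dots,h_4$ are the positive and
negative parts of $\re f$ and $\im f$. Then
$\sum_kh_k=|\re f|+|\im f|\le\sqrt2\,|f|$. Each map $f\mapsto\widetilde f_n$
is linear and takes real functions to real functions, so
\[
Mf\le\bigl((Mh_1+Mh_2)^2+(Mh_3+Mh_4)^2\bigr)^{1/2}
\le2\sqrt2\,\max_kMh_k.
\]
Applying (\ref{positive}) to each $h_k$ at the level $\lambda/(2\sqrt2)$, we
obtain
\[
P(Mf>\lambda)\le\frac{4\sqrt2}{\lambda}\sum_{k=1}^4\|h_k\|_1
\le\frac{8\|f\|_1}{\lambda}.
\]
As $\lambda>0$ was arbitrary, Theorem~\ref{main} follows. \hfill$\Box$

\end{document}
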